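# A short elementary proof that the Raz–Yehudayoff polynomial is not a Hadamard product of small monotone circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Arvind, Joglekar and Srinivasan proved that the Raz–Yehudayoff polynomial in $n$ variables is not the Hadamard product of two multilinear polynomials with monotone circuits of size $2^{o(n)}$. Their proof rests on the Bourgain–Glibichuk–Konyagin exponential sum estimate. We give a self-contained proof for the same polynomial, consisting of a walk down a parse tree and one sum of squares. It gives explicit constants, works with only three blocks of variables, and covers any constant number of Hadamard factors.

## 1. The theorem

### Definitions

The *Hadamard product* of $f=\sum_m f(m)\,m$ and $g=\sum_m g(m)\,m$ is $f\circ g=\sum_m f(m)g(m)\,m$. We identify multilinear monomials with subsets of the variable set $X$. We write $\operatorname{supp} f$ for the set of monomials with nonzero coefficient, so
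$$\operatorname{supp}(f\circ g)=\operatorname{supp}f\cap\operatorname{supp}g .$$

A *monotone circuit* has input gates labelled by variables or nonnegative reals, and sum and product gates of fan-in two. Its *size* is its number of gates, including inputs. A circuit of arbitrary fan-in with $e\ge1$ edges converts to one of size $O(e)$. Our bounds therefore also hold for edge count, up to a constant factor.

Let $n=tp$, and partition $X$ into blocks $X_1,\dots,X_t$ of $p$ variables each. Let $K=\mathbb F_{2^p}$, and let $\psi:K\to\{1,-1\}$ be a nontrivial additive character. For each $i$, fix any bijection from the subsets of $X_i$ to $K$, and let $y_i(m)$ be the image of $m\cap X_i$. Put
$$
F(m)=\psi\big(y_1(m)\,y_2(m)\cdots y_t(m)\big),\qquad S=\{m\subseteq X: F(m)=1\}.
$$
The *Raz–Yehudayoff polynomial* is $F'=\sum_{m\in S}m$.

### Previous results

Raz and Yehudayoff [RY11] proved that $F'$ needs monotone circuits of size $2^{\Omega(n)}$ when $p$ is prime and $t$ is a suitable large constant. In the same setting, Arvind, Joglekar and Srinivasan [AJS09, Theorem 9] proved the theorem considered here: if $F'=f_1\circ f_2$ with $f_1,f_2$ monotone and multilinear, then one of the factors needs monotone circuits of size $2^{\Omega(n)}$. (Their paper also has independent results on noncommutative identity testing. Those already have short proofs, and we do not treat them.)

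Their proof is the only one I know of. It uses:

- the circuit decomposition lemma of [RY11];
- a case analysis of two overlapping partitions of the variables;
- a strengthening of the correlation theorem of [RY11] to "suitable restrictions";
- the exponential sum estimate of Bourgain, Glibichuk and Konyagin [BGK06, Bo07], which depends on sum-product theory.

For a *single* monotone circuit, bounds of $2^{\Omega(n)}$ are known for several other polynomials. They go back to Kuznetsov, Kasim-Zade and Gashkov (see [GS12]). There are short proofs based on explicit expanders [Ju15, CDGM22] and on error-correcting codes [CKR20].

### What is new

**Theorem 1.** *Let $t\ge3$ and $p,k\ge1$ be integers. Let $f_1,\dots,f_k\in\mathbb R[X]$ be multilinear polynomials with monotone circuits of sizes $s_1,\dots,s_k$. If $\operatorname{supp}(f_1\circ\cdots\circ f_k)=S$, then*
$$
s_1s_2\cdots s_k\ \ge\ \frac{2^{r/2}}{8\sqrt t},\qquad\text{where } r=\Big\lfloor \frac{p}{2\cdot 3^k}\Big\rfloor .
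$$

For $k=2$ and any fixed $t\geq3$, this gives $\max(s_1,s_2)=\Omega(2^{n/(72t)})$. In particular it proves the theorem of [AJS09] for exactly the polynomial used there. Taking $t=3$ gives their statement with an explicit constant.

**Corollary 2.** *For all large $n$ there is a multilinear polynomial in $n$ variables, with $0/1$ coefficients computable in time $\operatorname{poly}(n)$, that is not the Hadamard product of two multilinear polynomials with monotone circuits of size less than $2^{n/217}$.*

The main contribution is the proof, which makes two changes to the earlier approach.

1. We cut each circuit so as to separate many variables of $X_1$ from many variables of $X_2$. Each cut is chosen after the preceding one, so no analysis of overlapping partitions is needed.
2. We average over the third block in full, however the cuts divide it. The sum-product estimate is then replaced by the orthogonality relation
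$$
\mathbb E_{y\in K}\,\psi(wy)=\begin{cases}1&\text{if }w=0,\\ 0&\text{if }w\ne0.\end{cases}\tag{1}
$$

The individual tools are classical. Parse trees and the one-third/two-thirds cut come from [Hy79, Va80, JS82]. Attaching a rectangle to each gate, and choosing cuts adaptively, are familiar in knowledge compilation [BCMS16, dCM21]. Our slices resemble the embedded rectangles of branching program lower bounds [BRS93, BJS01]. The sum of squares is the usual four-cycle count of communication complexity [BNS92, FG13]. The third block acts as the seed of a hash function, as in [MNT93]. The proof of Theorem 1 assumes no result from these papers.

## 2. The proof

Let $A,B\subseteq X$ be disjoint. For $c\subseteq X\setminus(A\cup B)$, the *slice* at $c$ consists of the monomials $a\cup b\cup c$ with $a\subseteq A$ and $b\subseteq B$. A family $R$ of monomials *splits on $(A,B)$* if, for every $c$, the set
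$$\{(a,b): a\subseteq A,\ b\subseteq B,\ a\cup b\cup c\in R\}$$
is a Cartesian product, possibly empty.

Two properties are immediate. Splitting is preserved when $A$ and $B$ are replaced by subsets. An intersection of families that split on $(A,B)$ also splits on $(A,B)$.

### A small circuit gives few families that split

**Lemma 3.** *Let $f$ be multilinear, with a monotone circuit of size $s$. There is a list of at most $s$ subsets of $\operatorname{supp}f$ with the following property.*

*Suppose $m\in\operatorname{supp}f$, and $A,B\subseteq m$ are disjoint sets of size $3q$ each, for an integer $q\ge1$. Then some family in the list contains $m$ and splits on $(A',B')$, for some $A'\subseteq A$ and $B'\subseteq B$ of size $q$ each.*

*Proof.* A *parse tree* at a gate is obtained by unfolding the circuit below that gate into a tree, keeping one child of each sum gate and both children of each product gate. Trees with a leaf labelled $0$ are discarded. The monomial of a parse tree is the product of the variables at its leaves. Since nothing cancels, $\operatorname{supp}f$ is the set of monomials of the parse trees at the output. Call these trees *full*.

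Let $v$ be a gate occurring in some full tree. Let $P_v$ be the set of monomials of parse trees at $v$. Let $Q_v$ be the set of monomials that remain when the subtree at one occurrence of $v$ is deleted from a full tree. Any parse tree at $v$ can replace the deleted subtree, so
$$R_v:=\{ab: a\in P_v,\ b\in Q_v\}\subseteq\operatorname{supp}f .$$
These families form the list.

Let $L_v$ be the set of variables occurring in $P_v$. Since $f$ is multilinear, no variable of $L_v$ occurs in $Q_v$. Thus a monomial $m'\subseteq X$ lies in $R_v$ exactly when $m'\cap L_v\in P_v$ and $m'\setminus L_v\in Q_v$. Hence $R_v$ splits on any two sets of which one lies inside $L_v$ and the other outside.

Now take a full tree for $m$, and mark the $6q$ leaves labelled by $A\cup B$. Walk down from the root, always moving to a child with the most marked leaves, and stop as soon as at most $4q$ marked leaves remain below. Each step keeps at least half of them, so more than $2q$ remain.

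Let $v$ be the gate reached. Then $m\in R_v$, and $m\cap L_v$ is the set of variables below the stopping point. Therefore
$$2q<|A\cap L_v|+|B\cap L_v|\le4q .$$
By symmetry assume $|A\cap L_v|\ge|B\cap L_v|$. Then $|A\cap L_v|\ge q$ and $|B\cap L_v|\le 2q$. Choose $A'\subseteq A\cap L_v$ and $B'\subseteq B\setminus L_v$ of size $q$. ∎

### A subset of $S$ that splits is small

**Lemma 4.** *Let $A\subseteq X_1$ and $B\subseteq X_2$ have size $r$ each. If $R\subseteq S$ splits on $(A,B)$, then $|R|\le\sqrt t\;2^{\,n-r/2}$.*

*Proof.* For $U,V\subseteq K$ and $z\in K$, put
$$
N_z(U,V)=\sum_{u,u'\in U}\Big(\sum_{v\in V}\psi(uvz)\,\psi(u'vz)\Big)^2
=\sum_{u,u'\in U}\ \sum_{v,v'\in V}\psi\big((u+u')(v+v')z\big).
$$
The first expression shows that $N_z(U,V)$ cannot increase when $U$ shrinks. The second is symmetric in $U$ and $V$, so the same holds for $V$.

On the slice at $c$, the pair $(y_1,y_2)$ ranges bijectively over a set $U_c\times V_c$ with $|U_c|=|V_c|=2^r$, and $z=y_3\cdots y_t$ is constant. Write $N_c=N_z(U_c,V_c)$. The part of $R$ in this slice corresponds to a product $P\times Q\subseteq U_c\times V_c$. Since $R\subseteq S$, we have $\psi(uvz)=1$ throughout $P\times Q$. Hence
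$$|P|^2|Q|^2=N_z(P,Q)\le N_c .$$
Summing over slices gives $|R|\le\sum_c\sqrt{N_c}$.

Choose $c$ uniformly, and then $u,u'\in U_c$ and $v,v'\in V_c$ uniformly and independently. The elements $y_3,\dots,y_t$ are uniform in $K$, and independent of one another and of $(u,u',v,v')$. Averaging first over $y_3$ and using (1),
$$
2^{-4r}\,\mathbb E_c N_c=\Pr\big[(u+u')(v+v')\,y_4\cdots y_t=0\big]\le 2\cdot2^{-r}+(t-3)2^{-p}\le t\,2^{-r}.
$$
(For $t=3$ the empty product $y_4\cdots y_t$ is $1$.) There are $2^{n-2r}$ slices, so concavity of the square root gives
$$
\sum_c\sqrt{N_c}\ \le\ 2^{n-2r}\sqrt{t\,2^{3r}}\ =\ \sqrt t\;2^{\,n-r/2}.\tag{2}
$$
This proves the lemma. ∎

### Counting

*Proof of Theorem 1.* The bound is trivial for $r=0$, so assume $r\ge1$.

Call $m\in S$ *heavy* if it contains at least half of $X_1$ and at least half of $X_2$. A uniformly random $m\subseteq X$ meets these two size conditions with probability at least $1/4$. Given all its blocks except the third, it lies in $S$ with probability at least $1/2$, by (1). So there are at least $2^n/8$ heavy monomials.

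Let $m$ be heavy. It lies in the support of every $f_i$. Choose $A_0\subseteq m\cap X_1$ and $B_0\subseteq m\cap X_2$ of size $3^kr\le p/2$. Apply Lemma 3 to $f_1,\dots,f_k$ in turn. Step $i$ gives sets $A_i\subseteq A_{i-1}$ and $B_i\subseteq B_{i-1}$ of size $3^{k-i}r$, and a family $R_i$ from the list of $f_i$ that contains $m$ and splits on $(A_i,B_i)$.

The intersection $R_1\cap\dots\cap R_k$ contains $m$, lies in $\bigcap_i\operatorname{supp}f_i=S$, and splits on $(A_k,B_k)$. By Lemma 4 it has at most $\sqrt t\,2^{n-r/2}$ members. The lists do not depend on $m$, so at most $s_1\cdots s_k$ such intersections cover all heavy monomials. Hence
$$2^n/8\le s_1\cdots s_k\cdot\sqrt t\,2^{\,n-r/2},$$
which is the claimed bound. ∎

*Proof of Corollary 2.* Take $F'$ with $t=3$ and $p=\lfloor n/3\rfloor$. If $F'=f_1\circ f_2$, set the at most two unused variables to zero in both factors. This preserves the identity, and Theorem 1 gives $\max(s_1,s_2)=\Omega(2^{n/216})$.

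For explicitness we use, as [AJS09] does, the fact that $K$ can be constructed efficiently: an irreducible polynomial of degree $p$ over $\mathbb F_2$ can be found deterministically in time $\operatorname{poly}(p)$ [Sh90]. Encode $K$ in the resulting basis, and let $\psi(y)$ be $-1$ raised to the first coordinate of $y$. Each coefficient of $F'$ then takes two field multiplications to compute. ∎

## 3. Supplement: the correlation bound

The proof above is complete without this section. We add that inequality (2) also yields the correlation bound [AJS09, Lemma 2(2)], which is the technical core of the original proof. So that intermediate result needs no sum-product theory either.

Call a multilinear polynomial a *$1/3$-product* if it is a polynomial in $L$ times a polynomial in $X\setminus L$, where $n/3\le|L|\le2n/3$. Write $\|g\|$ for the Euclidean norm of the coefficient vector of $g$.

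**Proposition 5.** *Let $t\ge3$, let $f_1,f_2\in\mathbb C[X]$ be $1/3$-products, and let $g=f_1\circ f_2$. Then*
$$\Big|\sum_mF(m)\overline{g(m)}\Big|\le t^{1/4}\,2^{-p/48}\cdot2^{n/2}\,\|g\| .$$

*Proof.* Let $L_1,L_2$ be the sets defining the two products. Put $C=L_1\cap L_2$ and $D=X\setminus(L_1\cup L_2)$. Complementing $L_2$ if necessary, assume $|C|+|D|\ge n/2$. Since $|C|-|D|=|L_1|+|L_2|-n$ lies in $[-n/3,n/3]$, both $C$ and $D$ have at least $n/12$ elements.

So each of $C$ and $D$ has at least $p/12$ elements in some block. The two blocks can be chosen distinct, since otherwise
$$|C|+|D|<p+(t-1)p/6\le n/2 .$$
Renumber the blocks, and choose $A\subseteq C\cap X_1$ and $B\subseteq D\cap X_2$ of size $r=\lceil p/12\rceil$.

On the slice at $c$, the coefficients of $g$ form a matrix $G_c$ of rank at most one. The values of $F$ form a matrix $M_c$ with $\operatorname{tr}\big((M_cM_c^{\mathsf T})^2\big)=N_c$, so $M_c$ has operator norm at most $N_c^{1/4}$. The slice therefore contributes at most $N_c^{1/4}\|G_c\|$ in absolute value, where $\|G_c\|$ is the Euclidean norm of the entries. By Cauchy–Schwarz and (2), the total is at most
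$$\Big(\sum_c\sqrt{N_c}\Big)^{1/2}\|g\|\le t^{1/4}\,2^{\,n/2-r/4}\,\|g\| ,$$
and $r/4\ge p/48$. ∎
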